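\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\cv{^{\scriptscriptstyle\smile}}
\newcommand\mo{^{-1}}
\newcommand\seq{\subseteq}
\newcommand\ident{1\textnormal{\rq}}
\newcommand\f[1]{\mathfrak{#1}}
\newcommand\mc[1]{\mathcal{#1}}
\newcommand\N{\mathcal{N}}
\newcommand\vth{\vartheta}
\newcommand\vph{\varphi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Measurable relation algebras without atomicity]{A representation theorem for measurable relation algebras without atomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Givant and Andr\'eka described the atomic measurable relation algebras by means of groups, isomorphisms between quotient groups, and shifting cosets. We replace atomicity by a weaker condition, called fineness: every non-zero element lies above a non-zero element of the form $b;b\cv;b$. Fine measurable algebras are described by group topologies, isomorphisms between group completions, and shifts, and their elements become regular open sets. A countable measurable algebra has such a description if and only if it is fine. For an arbitrary measurable algebra the same holds after passing to an elementary extension. The theorem of Givant and Andr\'eka is the discrete case.

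Examples show that the elementary extension is needed, and that neither the topologies nor fineness can be omitted, even if one asks only for an embedding.
\end{abstract}

\maketitle

\section{Introduction}

Many representation theorems for relation algebras start from a supply of small elements. J\'onsson and Tarski \cite{jt} proved that an atomic relation algebra with functional atoms is isomorphic to an algebra of binary relations. Maddux \cite{ma} reached the same conclusion when the identity is a sum of elements that behave like sets of at most two points. Measurability \cite{giv} extends this idea to sets of any size. An atom $x\le\ident$ is \emph{measurable} if $x;1;x$ is a sum of functional elements, and an algebra is \emph{measurable} if $\ident$ is a sum of such atoms. The non-zero functional elements below $x;1;x$ then form a group $G_x$.

Andr\'eka and Givant \cite{ag} built measurable algebras, called \emph{coset relation algebras}, from groups $G_x$, isomorphisms between quotients $G_x/H_{xy}$ and $G_y/H_{yx}$, and cosets that shift relative multiplication. The main theorem of Givant and Andr\'eka \cite{ga} states that every \emph{atomic} measurable relation algebra is \emph{essentially isomorphic} to a coset relation algebra, that is, its completion is isomorphic to one. The subsequent papers \cite{agc,agn,gav} develop the atomic theory further.

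Atomicity is automatic when the groups are finite \cite[Section 8]{ga}, but not in general. For example, there is a measurable algebra in which $G_x$ and $G_y$ are any two dense subgroups of the circle, and the elements below $x;1;y$ are the regular open subsets of the circle. What the two groups have in common here is a completion rather than a quotient.

The purpose of this paper is to extend the representation theorem to algebras of this kind, and to determine exactly how far the extension reaches. Call a relation algebra \emph{fine} if for every $a\ne0$ there is a $b\neq0$ with $b;b\cv;b\le a$. Every atomic measurable algebra is fine. We define \emph{topological coset relation algebras}, in which group topologies take the place of the normal subgroups $H_{xy}$ and completions take the place of quotients. The main result, Theorem~\ref{T:main}, characterizes the algebras that are essentially isomorphic to one of these. In particular, a countable measurable algebra has this property if and only if it is fine, and an arbitrary measurable algebra has an elementary extension with this property if and only if it is fine. No restriction is placed on the groups, on the topologies, or on the number of measurable atoms. For atomic algebras the completions are discrete, and one recovers the theorem of \cite{ga}.

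One would most like a theorem with no hypothesis besides measurability, at least one that gives an embedding. We prove that this is false: some measurable algebra cannot be embedded into any topological coset relation algebra (Theorem~\ref{T:nottop}). We also prove that some topological coset relation algebra cannot be embedded into any coset relation algebra (Theorem~\ref{T:notcoset}), and that the elementary extension cannot be avoided (Theorem~\ref{T:nobase}).

The plan of the representation, which is to choose a semi-scaffold and read off isomorphisms and shifts from it, is that of \cite{ga}. The frame conditions below are topological versions of those in \cite{ag,agn}, and the last two examples are built over the non-representable algebra of \cite{ag}. The idea of recovering a complete group from filters in an abstract algebra of open sets occurs, for open cosets in closed permutation groups, in \cite{knt,nst}. For algebras of open subsets of groupoids, compare \cite{re}.

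From \cite{ga} we use only elementary facts about measurable atoms. Background on relation algebras may be found in \cite{hh}, and on topological groups in \cite{at}.

\section{Relation algebras}

We write $ab$ for the relative product $a;b$, and $a\wedge b$ for the Boolean product. Juxtaposition binds more tightly than $\wedge$. Two elements \emph{meet} if their Boolean product is not zero.

A relation algebra is a Boolean algebra with an associative relative multiplication, an identity element $\ident$, and an involution $a\mapsto a\cv$ that preserves sums and reverses relative products, subject to the \emph{cycle laws}
\[
ab\wedge c\ne0\iff a\cv c\wedge b\ne0\iff cb\cv\wedge a\ne0.
\]
These laws imply that relative multiplication distributes over all existing sums, and that $a\le aa\cv a$. With associativity, they give the \emph{quadrilateral law}
\begin{equation}\label{E:quad}
ab\wedge cd\ne0\iff a\cv c\wedge bd\cv\ne0.
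\end{equation}
Every relation algebra is a dense subalgebra of a complete relation algebra, its \emph{completion} \cite{mo}. It is also a subalgebra of an atomic relation algebra \cite{jt}.

All algebras constructed below come from the next lemma. Write $\RO(X)$ for the complete Boolean algebra of regular open subsets of a space $X$. Recall that finitely many open sets $a_i$ have a common point if and only if the sets $\inte\cl a_i$ do.

\begin{lm}[Regular Open Lemma]\label{L:ro}
Let $s\mapsto s\mo$ be an involutive homeomorphism of a space $X$, let $E\seq X$ be clopen, and let $\circ$ be a binary operation on the open subsets of $X$. Assume that, for all open $a,b,c,d$,
\begin{enumerate}
\item[(i)] $(a\circ b)\mo=b\mo\circ a\mo$ and $a\circ E=a$;
\item[(ii)] $a\circ b$ meets $c$ if and only if $c\circ b\mo$ meets $a$;
\item[(iii)] if $a\circ b$ meets $c\circ d$, then $a\mo\circ c$ meets $b\circ d\mo$.
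\end{enumerate}
Then $\RO(X)$ is a relation algebra with $a;b=\inte\cl(a\circ b)$, $a\cv=a\mo$, and $\ident=E$.
\end{lm}

\begin{proof}
The three conditions remain true for regular open sets when $\circ$ is replaced by relative multiplication. Conditions (i) and (ii) give all axioms except associativity. Applying (iii) twice shows that it is an equivalence. Hence, for every regular open $d$,
\[
(ab)c\wedge d\ne0\iff ab\wedge dc\cv\ne0\iff a\cv d\wedge bc\ne0\iff a(bc)\wedge d\ne0.\qedhere
\]
\end{proof}

\section{Measurable atoms and group topologies}

Let $\f A$ be a measurable relation algebra, $I$ its set of measurable atoms, and $A_{xy}$ the set of elements below the rectangle $x;1;y$. The pairs $(x,y)$ with $x;1;y\ne0$ form an equivalence relation $\mc E$ on $I$. We use the following facts from \cite[Sections 2--4]{ga}.

The atoms of $A_{xx}$ form the group $G_x$, with identity $x$, and their sum is $x;1;x$. Left multiplication by $g\in G_x$ and right multiplication by $k\in G_y$ are Boolean automorphisms of $A_{xy}$. If $a\in A_{xy}$ and $b\in A_{yz}$ are non-zero, then
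\[
x\le aa\cv,\qquad y\le a\cv a,\qquad ab\ne0,\qquad
\sum_{g\in G_x}ga=\sum_{k\in G_y}ak=x;1;y.
\]
We identify an element of $A_{xx}$ with the set of members of $G_x$ below it. The completion of $\f A$ is measurable, with the same measurable atoms and groups.

\begin{lm}[Shrinking Lemma]\label{L:shrink}
If $a,c\in A_{xy}$ are non-zero, then some non-zero $b\le a$ satisfies $bb\cv\le cc\cv$ and $b\cv b\le c\cv c$.
\end{lm}

\begin{proof}
Choose first $k\in G_y$ and then $g\in G_x$ so that $b=a\wedge ck\wedge gc\ne0$. Then $bb\cv\le(ck)(ck)\cv=cc\cv$ and $b\cv b\le(gc)\cv(gc)=c\cv c$.
\end{proof}

For $(x,y)\in\mc E$, the sets $aa\cv$ with $0\ne a\in A_{xy}$ are therefore a base of a filter on $G_x$. Denote this filter by $\N_{xy}$. Note that $\{x\}\in\N_{xx}$.

\begin{df}
The algebra $\f A$ is \emph{fine} if for every $a\ne0$ there is a $b\ne0$ with $bb\cv b\le a$. It has \emph{countable character} if every $\N_{xy}$ has a countable base. A \emph{Cauchy base} in $A_{xy}$ is a non-empty, downward directed set $p$ of non-zero elements of $A_{xy}$ such that, for every non-zero $c\in A_{xy}$, some $b\in p$ satisfies $bb\cv\le cc\cv$ and $b\cv b\le c\cv c$.
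\end{df}

By density, $\f A$ and its completion have the same filters $\N_{xy}$, and one of them is fine if and only if the other is. A Cauchy base in $\f A$ remains one in the completion. Cauchy bases will serve as substitutes for atoms.

\begin{lm}\label{L:atom}
If $a\in A_{xy}$ is an atom, then $aa\cv a=a$, the set $aa\cv$ is the least member of $\N_{xy}$, and $\{a\}$ is a Cauchy base. Hence an atomic measurable algebra is fine and has countable character.
\end{lm}

\begin{proof}
If $g\in aa\cv$, then the atom $ga$ meets $a$, by the cycle laws, so $ga=a$. This gives the first assertion. The others follow from Lemma~\ref{L:shrink}.
\end{proof}

The product of two filters on a group is the filter generated by the products of their members.

\begin{theorem}[Topology Theorem]\label{T:top}
Let $\f A$ be fine, and let $(x,y),(x,z)\in\mc E$. Then $\N_{xy}$ is the filter of neighborhoods of the identity for a group topology on $G_x$, not necessarily Hausdorff, and
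\[
\N_{xy}\N_{xz}=\N_{xz}\N_{xy}.
\]
\end{theorem}

\begin{proof}
Each basic set $aa\cv$ is symmetric and contains the identity, and $gaa\cv g\mo=(ga)(ga)\cv$. If $bb\cv b\le a$, then $b\le a$, so $(bb\cv)^2\le ab\cv\le aa\cv$. This proves the first assertion.

Let $a\in A_{xy}$ and $c\in A_{xz}$ be non-zero. Choose $b\ne0$ with $bb\cv b\le a\cv c$. Then $a\wedge cb\cv\ne0$, so there is an $a_1\ne0$ with $a_1a_1\cv a_1\le a\wedge cb\cv$. The element $c_1=a_1b$ of $A_{xz}$ is non-zero, and
\[
(c_1c_1\cv)(a_1a_1\cv)=a_1bb\cv(a_1\cv a_1a_1\cv)\le a_1bb\cv bc\cv\le(aa\cv)(cc\cv).
\]
Thus $\N_{xy}\N_{xz}\seq\N_{xz}\N_{xy}$. The reverse inclusion follows by symmetry.
\end{proof}

\section{Topological coset relation algebras}\label{S:frames}

A \emph{neighborhood in} a topological group means a neighborhood of its identity $e$. Every topological group $G$ has a Hausdorff two-sided, or Ra\u\i kov, completion $\Gamma$; see \cite[Section 3.6]{at}, applied to the Hausdorff quotient of $G$. The canonical map $G\to\Gamma$ has dense image and induces the topology of $G$. We suppress this map, and call the inverse image of $O\seq\Gamma$ the \emph{trace} of $O$. A filter base on $G$ converges in $\Gamma$ if and only if every neighborhood in $G$ includes $SS\mo\cup S\mo S$ for some member $S$. Every point of $\Gamma$ is such a limit, and continuous homomorphisms extend uniquely to completions.

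Let $\mc E$ now be any equivalence relation on a set $I$. A \emph{cell} is a finite non-empty subset of an equivalence class. Suppose given groups $G_x$ for $x\in I$, and group topologies on $G_x$ with neighborhood filters $\N_{xy}$ for $(x,y)\in\mc E$, such that
\begin{enumerate}
\item[(F1)] $\N_{xx}$ gives the discrete topology, and $\N_{xy}\N_{xz}=\N_{xz}\N_{xy}$.
\end{enumerate}
For a cell $\sigma$ containing $x$, put $\N_{x\sigma}=\prod_{y\in\sigma}\N_{xy}$. By (F1), this filter is independent of the order of the factors, equals its own square and inverse, and is invariant under conjugation. It therefore defines a group topology on $G_x$. Let $\Gamma_{x\sigma}$ be the completion. We write $\Gamma_{xy}$ when $\sigma=\{x,y\}$, and $\Gamma_{xyz}$ when $\sigma=\{x,y,z\}$. Indices are allowed to coincide, so that $\Gamma_{xx}=G_x$. For $\sigma\seq\sigma'$ there is a canonical map $\Gamma_{x\sigma}\to\Gamma_{x\sigma'}$, which we also suppress.

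\begin{lm}[Factorization Lemma]\label{L:factor}
Let $\sigma$ be the union of cells $\sigma_1,\dots,\sigma_n$ containing $x$, and let $U_i$ be a neighborhood in $\Gamma_{x\sigma_i}$. There is an open neighborhood $O$ in $\Gamma_{x\sigma}$ such that every element of its trace is a product $g_1\cdots g_n$, with $g_i$ in the trace of $U_i$. In particular, $O\seq\cl(U_1\cdots U_n)$.
\end{lm}

\begin{proof}
By (F1), $\N_{x\sigma}=\N_{x\sigma_1}\cdots\N_{x\sigma_n}$. The last assertion follows by density.
\end{proof}

\begin{df}
A \emph{topological frame} $\mc F$ consists of groups and topologies satisfying (F1), isomorphisms of topological groups $\vph_{xy}\colon\Gamma_{xy}\to\Gamma_{yx}$ for $(x,y)\in\mc E$, and \emph{shifts} $C_{xyz}\in\Gamma_{xyz}$ for equivalent $x,y,z$. The following conditions are required for every cell $\sigma$ and all $x,y,z,w\in\sigma$.
\begin{enumerate}
\item[(F2)] $\vph_{xx}$ is the identity, $\vph_{yx}=\vph_{xy}\mo$, and $\vph_{xy}$ induces an isomorphism of topological groups $\Gamma_{x\sigma}\to\Gamma_{y\sigma}$, also written $\vph_{xy}$.
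\item[(F3)] $\vph_{yx}(\vph_{zy}(s))=C_{xyz}\,\vph_{zx}(s)\,C_{xyz}\mo$ for $s\in\Gamma_{z\sigma}$.
\item[(F4)] $C_{xyz}=e$ if two of $x,y,z$ coincide.
\item[(F5)] $C_{xyz}C_{xzw}=\vph_{yx}(C_{yzw})C_{xyw}$ in $\Gamma_{x\sigma}$.
\end{enumerate}
\end{df}

Fix a topological frame. For a cell $\sigma$, let $\mc G_\sigma$ consist of the \emph{arrows} $(x,s,y)$ with $x,y\in\sigma$ and $s\in\Gamma_{x\sigma}$. The arrows from $x$ to $y$ carry the topology of $\Gamma_{x\sigma}$. Put
\begin{equation}\label{E:groupoid}
(x,s,y)(y,t,z)=(x,\;s\,\vph_{yx}(t)\,C_{xyz},\;z).
\end{equation}
This product is associative, because (F3) and (F5) give
\[
C_{xyz}\,\vph_{zx}(r)\,C_{xzw}=\vph_{yx}\bigl(\vph_{zy}(r)\,C_{yzw}\bigr)\,C_{xyw}.
\]
By (F2) and (F4), the arrows $(x,e,x)$ are identities, and $(x,s,y)$ has the inverse $(y,\vph_{xy}(s\mo),x)$. Thus $\mc G_\sigma$ is a groupoid with continuous operations. We identify $(x,s,x)$ with $s$. For $\sigma\seq\sigma'$, the canonical map $\mc G_\sigma\to\mc G_{\sigma'}$ is continuous and preserves products.

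Let $X_{xy}$ be the space of arrows from $x$ to $y$ in $\mc G_{\{x,y\}}$. Let $X$ be the topological sum of these spaces, and $E$ its set of identity arrows. For subsets of $X_{xy}$, write $a_0\Subset a$ if $Ua_0V\seq a$ for some neighborhoods $U$ in $\Gamma_{xy}$ and $V$ in $\Gamma_{yx}$. In that case $Ua_0V\Subset a$ for all sufficiently small $U$ and $V$. Every open set $a$ is the union of the open sets $a_0\Subset a$.

For open sets $a\seq X_{xy}$ and $b\seq X_{yz}$, define
\[
a*b=\bigcup\{\inte\cl(a_0b_0):a_0\Subset a\text{ and }b_0\Subset b\},
\]
where products, closures, and interiors are formed in $\mc G_{\{x,y,z\}}$. Let $a\circ b$ be the inverse image of $a*b$ in $X_{xz}$. For arbitrary open subsets of $X$, let $a\circ b$ be the union of the sets $(a\cap X_{xy})\circ(b\cap X_{yz})$.

\begin{df}
The \emph{topological coset relation algebra} $\f T[\mc F]$ is $\RO(X)$ with the operations $a;b=\inte\cl(a\circ b)$, $a\cv=a\mo$, and $\ident=E$.
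\end{df}

We must show that this is a relation algebra. In the rest of this section, juxtaposition denotes products in the groupoids. The definition gives at once
\begin{equation}\label{E:equiv}
(a\circ b)\mo=b\mo\circ a\mo,\qquad g(a\circ b)=(ga)\circ b\quad\text{for }g\in G_x.
\end{equation}

\begin{lm}\label{L:open}
Let $a\seq X_{xy}$ and $b\seq X_{yz}$ be open.
\begin{enumerate}
\item[(i)] If $a_0\Subset a$ and $b_0\Subset b$, then $a_0Wb_0\seq a*b$ for some neighborhood $W$ in $\Gamma_{yxz}$.
\item[(ii)] $ab\seq a*b$, with equality if two of $x,y,z$ coincide.
\end{enumerate}
\end{lm}

\begin{proof}
Choose neighborhoods with $a_0U\Subset a$ and $Vb_0\Subset b$. Lemma~\ref{L:factor} gives an open neighborhood $W\seq\cl(UV)$. The set $a_0Wb_0$ is open and included in $\cl(a_0UVb_0)$, which proves (i). Taking singletons for $a_0$ and $b_0$ gives the inclusion in (ii).

Let $a_0\Subset a$ and $b_0\Subset b$. If $z\in\{x,y\}$, then $\cl(a_0b_0)\seq Ua_0b_0\seq ab$ for a small neighborhood $U$ in $\Gamma_{xy}$. If $x=y$, use a neighborhood in $\Gamma_{zy}$ on the right instead.
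\end{proof}

\begin{lm}[Cycle Lemma]\label{L:cycle}
For open $a\seq X_{xy}$, $b\seq X_{yz}$, and $c\seq X_{xz}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $a\circ b$ meets $c$.
\item[(ii)] Some $r\in c$ lies in $\cl(ab_0)$, in $\mc G_{\{x,y,z\}}$, for some $b_0\Subset b$.
\item[(iii)] $c\circ b\mo$ meets $a$.
\end{enumerate}
\end{lm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Lemma~\ref{L:open} gives a neighborhood $W$ with $rWb_0\mo\seq c*b\mo$. The set $rW$ contains a product $st$ with $s\in a$ and $t\in b_0$. Then $s\in rWt\mo$, and (iii) follows. The implication from (i) to (iii), applied to $c,b\mo,a$, shows that (iii) implies (i).
\end{proof}

Consequently, if an open set meets $a\circ b$, and $a$ is a union of open sets $a_i$, then it meets some $a_i\circ b$. The same holds for $b$, by \eqref{E:equiv}. We refer to this as \emph{localization}.

\begin{lm}[Quadrilateral Lemma]\label{L:quad}
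Let $a\seq X_{xy}$, $b\seq X_{yz}$, $c\seq X_{xw}$, and $d\seq X_{wz}$ be open. If $a\circ b$ meets $c\circ d$, then $a\mo\circ c$ meets $b\circ d\mo$.
\end{lm}

\begin{proof}
Put $\sigma=\{x,y,z,w\}$. By localization, there are open sets $a_0\Subset a$, $b_0\Subset b$, and $c_0\Subset c$ such that $a_0\circ b_0$ meets $c_0\circ d$. Choose an open set $a_1$ and symmetric neighborhoods $U_1$ in $\Gamma_{yz}$ and $U_2$ in $\Gamma_{yx}$ with
\[
a_0\Subset a_1,\qquad a_1U_2\seq a,\qquad U_1b_0\seq b.
\]
By Lemma~\ref{L:open}, there is an open neighborhood $W$ in $\Gamma_{xyw}$ such that
\begin{equation}\label{E:WW}
a_0\mo WWc_0\seq a_1\mo*c.
\end{equation}

Consider any point of $a_0$. By continuity, it lies in an open set $a_2\seq a_0$ for which there is a neighborhood $U_3$ in $\Gamma_{yw}$ with $sU_3s\mo\seq W$ for all $s\in a_2$. Let $O$ be the neighborhood in $\Gamma_{y\sigma}$ that Lemma~\ref{L:factor} provides for $U_1,U_2,U_3$. After shrinking $a_2$ around the given point, there is also a neighborhood $M$ in $\Gamma_{x\sigma}$ with $s\mo Ms\seq O$ for all $s\in a_2$. By localization, we may fix one such choice of $a_2,U_3,O,M$ for which $a_2\circ b_0$ meets $c_0\circ d$.

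A common point of these two sets lies in the closures of both $a_2b_0$ and $c_0d$ in $\mc G_\sigma$. Hence there are $s\in a_2$, $t\in b_0$, $s'\in c_0$, and $t'\in d$ with $st(s't')\mo\in M$. Conjugation by $s$ gives
\[
\bigl(t(t')\mo\bigr)(s\mo s')\mo\in O.
\]
Approximate $s\mo s'$ in $\mc G_{\{x,y,w\}}$ by an arrow $q_1$, and $t(t')\mo$ in $\mc G_{\{y,z,w\}}$ by an arrow $q_2$, both of the form $(y,h,w)$ with $h\in G_y$. For close enough approximations,
\[
q_1\in s\mo Ws',\qquad q_2\in b_0*d\mo,\qquad q_2q_1\mo\in O.
\]
Regard $q_1$ and $q_2$ as points of $X_{yw}$. Then $q_2=gq_1$ for some $g$ in the trace of $O$. Write $g=g_1g_2g_3$ with $g_i$ in the trace of $U_i$, and put
\[
q=g_1\mo q_2=g_2g_3q_1.
\]
By \eqref{E:equiv}, $q\in(g_1\mo b_0)\circ d\mo\seq b\circ d\mo$. Also
\[
g_3q_1\in s\mo(sg_3s\mo)Ws'\seq a_1\mo*c,
\]
by \eqref{E:WW}. Hence $q\in(g_2a_1\mo)\circ c\seq a\mo\circ c$.
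\end{proof}

\begin{theorem}[Construction Theorem]\label{T:construct}
For every topological frame $\mc F$, the algebra $\f T[\mc F]$ is a complete, fine, measurable relation algebra, and each of its non-zero rectangles has a Cauchy base.
\end{theorem}

\begin{proof}
The conditions of Lemma~\ref{L:ro} hold by \eqref{E:equiv} and Lemmas \ref{L:open}--\ref{L:quad}. By Lemma~\ref{L:open}(ii), the rectangles are the sets $X_{xy}$, and the singletons of the discrete space $X_{xx}=G_x$ are functional. So the algebra is measurable.

The same lemma shows that $b;b\cv$ is the trace of $bb\mo$ for regular open $b\seq X_{xy}$. Any point of a regular open set $a\seq X_{xy}$ has a regular open neighborhood $b$ with $bb\mo b\seq a$, and then $b;b\cv;b\le a$. So the algebra is fine. Finally, $cc\mo$ and $c\mo c$ are neighborhoods of the identity for every non-empty open $c\seq X_{xy}$. Hence the regular open neighborhoods of a point in $X_{xy}$ form a Cauchy base.
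\end{proof}

Suppose that each $\N_{xy}$ has a least member, necessarily a normal subgroup $H_{xy}$. Then $\Gamma_{xy}=G_x/H_{xy}$ and $\Gamma_{xyz}=G_x/H_{xy}H_{xz}$ are discrete, and $a*b=ab$. The product of the atoms $(x,s,y)$ and $(y,t,z)$ consists of the atoms $(x,r,z)$ for which $r$ maps to $s\,\vph_{yx}(t)\,C_{xyz}$ in $\Gamma_{xyz}$. This is the multiplication of a coset relation algebra \cite[Section 7]{ga}.

For a non-atomic example, take the $G_x$ to be dense subgroups of one non-discrete complete group. Use the induced topologies for $x\neq y$, identity maps for the $\vph_{xy}$, and trivial shifts.

\section{Cauchy bases and semi-scaffolds}

Let $\f A$ be a complete, fine, measurable algebra with a Cauchy base in every non-zero rectangle. By Theorem~\ref{T:top}, its filters $\N_{xy}$ satisfy (F1), so $\N_{x\sigma}$ and $\Gamma_{x\sigma}$ are defined. We now supply the rest of a frame.

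Fix a cell $\sigma$, and let $x,y\in\sigma$. A \emph{$\sigma$-base from $x$ to $y$} is a non-empty, downward directed set $q$ of non-zero elements of $A_{xy}$ such that, for all $U\in\N_{x\sigma}$ and $V\in\N_{y\sigma}$, some $b\in q$ satisfies $bb\cv\seq U$ and $b\cv b\seq V$. For $\sigma=\{x,y\}$ these are just the Cauchy bases. A $\sigma$-base is also a $\sigma'$-base when $\sigma\seq\sigma'$. The $\sigma$-bases from $x$ to $x$ are the filter bases on $G_x$ that converge in $\Gamma_{x\sigma}$, and we write $\lim q$ for the limit. Products and converses of bases are formed elementwise.

\begin{lm}[Transport Lemma]\label{L:transport}
Let $q$ be a $\sigma$-base from $x$ to $y$.
\begin{enumerate}
\item[(i)] For every $U\in\N_{x\sigma}$ there are $b\in q$ and $V\in\N_{y\sigma}$ with $bVb\cv\seq U$.
\item[(ii)] $q\cv$ is a $\sigma$-base, and so is $qq'$ for every $\sigma$-base $q'$ from $y$ to $z$.
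\end{enumerate}
\end{lm}

\begin{proof}
Let $n=|\sigma|$. Choose $W\in\N_{x\sigma}$ with $W^{2n+1}\seq U$, and $b\in q$ with $bb\cv\seq W$. For each $z\in\sigma$ there is a non-zero $c\in A_{xz}$ with $cc\cv\seq W$. Then $b\cv Wb$ includes $(b\cv c)(b\cv c)\cv$, and so belongs to $\N_{yz}$. It follows that $V=(b\cv Wb)^n$ belongs to $\N_{y\sigma}$, and
\[
bVb\cv=(bb\cv W)^nbb\cv\seq U.
\]
This proves (i).

The assertion about $q\cv$ is clear. The set $qq'$ is directed and consists of non-zero elements. With $b$ and $V$ as in (i), choose $b'\in q'$ with $b'(b')\cv\seq V$. Then $(bb')(bb')\cv\seq U$. The condition at $z$ follows by symmetry, and directedness gives both conditions for a single member.
\end{proof}

\begin{lm}[Cancellation Lemma]\label{L:cancel}
The limit of a product of $\sigma$-bases leading from $x$ to $x$ does not change when adjacent factors $qq\cv$ are inserted.
\end{lm}

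\begin{proof}
Suppose $q$ starts at $y$. Any two members of $q$ meet, so every member of $qq\cv$ lies above $y$. Each member of the longer product therefore includes a member of the shorter one. Both products converge in a Hausdorff group, so their limits agree.
\end{proof}

Adapting the terminology of \cite{ga}, call a system of Cauchy bases $p_{xy}$ in $A_{xy}$, for $(x,y)\in\mc E$, a \emph{semi-scaffold} if $p_{xx}=\{x\}$ and $p_{yx}=p_{xy}\cv$. To obtain one, choose a base for each unordered pair of distinct equivalent atoms. Fix a semi-scaffold.

\begin{theorem}[Frame Theorem]\label{T:frame}
The formulas
\[
\vph_{yx}(\lim q)=\lim(p_{xy}\,q\,p_{yx}),\qquad C_{xyz}=\lim(p_{xy}p_{yz}p_{zx})
\]
define a topological frame $\mc F$. If $q$ is a $\sigma$-base from $x$ to $y$, let $[q]$ be the arrow $(x,\lim(qp_{yx}),y)$ of $\mc G_\sigma$. Every arrow has this form, and
\begin{equation}\label{E:bracket}
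[qq']=[q][q'],\qquad[q\cv]=[q]\mo.
\end{equation}
\end{theorem}

\begin{proof}
For a $\sigma$-base $q$ from $y$ to $y$, put $f(q)=\lim(p_{xy}qp_{yx})\in\Gamma_{x\sigma}$. Then $f(q\cv)=f(q)\mo$, and $f(qq')=f(q)f(q')$ by cancellation. Let $O$ be a closed neighborhood in $\Gamma_{x\sigma}$. Lemma~\ref{L:transport} gives $b\in p_{xy}$ and $V\in\N_{y\sigma}$ such that $bVb\cv$ is included in the trace of $O$. Let $O'$ be an open neighborhood in $\Gamma_{y\sigma}$ whose trace is included in $V$. If $\lim q\in O'$, then some member of $q$ is included in $V$, so $f(q)\in O$.

In particular, $\lim q=e$ implies $f(q)=e$. Hence $f(q)$ depends only on $\lim q$, and $\vph_{yx}$ is a continuous homomorphism $\Gamma_{y\sigma}\to\Gamma_{x\sigma}$. Its definition commutes with enlarging $\sigma$. Cancellation now gives (F2) and (F4). It also reduces both sides of (F3), for $s=\lim q$, to $\lim(p_{xy}p_{yz}qp_{zy}p_{yx})$, and both sides of (F5) to $\lim(p_{xy}p_{yz}p_{zw}p_{wx})$.

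An arrow $(x,\lim q,y)$ equals $[qp_{xy}]$. For $q$ from $x$ to $y$ and $q'$ from $y$ to $z$, the middle entry of $[q][q']$ is, by \eqref{E:groupoid},
\[
\lim\bigl((qp_{yx})(p_{xy}q'p_{zy}p_{yx})(p_{xy}p_{yz}p_{zx})\bigr)=\lim(qq'p_{zx}).
\]
This is the first equation in \eqref{E:bracket}. The second follows, since $\lim(qq\cv)=e$.
\end{proof}

\section{Representation theorems}

Keep the algebra $\f A$ and the frame $\mc F$ of the preceding section. For $a\in A_{xy}$, define a subset of $X_{xy}$ by
\[
\vth(a)=\{[q]:q\text{ is a Cauchy base in }A_{xy},\text{ and }bb\cv b\le a\text{ for some }b\in q\}.
\]
By \eqref{E:bracket}, $\vth(a\cv)=\vth(a)\mo$, and $\vth(ga)=g\vth(a)$ for $g\in G_x$. Also $\vth(x)=\{(x,e,x)\}$.

\begin{lm}\label{L:theta}
Let $a,a'\in A_{xy}$, and let $q$ be a Cauchy base in $A_{xy}$.
\begin{enumerate}
\item[(i)] $\vth(a)$ is open. If $[q]\in\vth(a)$, then $bb\cv b\le a$ for some $b\in q$.
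\item[(ii)] Every neighborhood of $[q]$ includes $\vth(bb\cv b)$ for some $b\in q$. In particular, the sets $\vth(a)$ form a base for the topology of $X_{xy}$.
\item[(iii)] $\vth(a\wedge a')=\vth(a)\cap\vth(a')$, and $\vth(a)$ is empty if and only if $a=0$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Let $q_0$ be a Cauchy base with a member $c$ such that $cc\cv c\le a$. Choose an open neighborhood $O$ in $\Gamma_{xy}$ whose trace is included in $cc\cv$. Suppose $[q]\in O[q_0]$. Then $\lim(qq\cv qq_0\cv)\in O$, by \eqref{E:bracket}. By directedness, there are $b\in q$ and $c_0\in q_0$ with $c_0\le c$ and $bb\cv bc_0\cv\le cc\cv$. Hence
\[
bb\cv b\le bb\cv bc_0\cv c_0\le cc\cv c\le a.
\]
Every point of $O[q_0]$ has the form $[q]$, so both assertions follow.

(ii) Let $O$ be a closed neighborhood in $\Gamma_{xy}$. Choose $b\in q$ so that $(bb\cv)^2$ is included in the trace of $O$. If $[q']\in\vth(bb\cv b)$, then $q'q\cv$ has a member below $(bb\cv)^2$. Thus $[q'][q]\mo\in O$.

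(iii) The equation follows from (i) and directedness, and $\vth(0)$ is clearly empty. Let $a\ne0$. Choose non-zero $c,d$ with $cc\cv c\le a$ and $dd\cv d\le c$. Choose $b\in p_{xy}$ with $b\cv b\le d\cv d$, and $g\in G_x$ with $d_0=gb\wedge d\ne0$. Then
\[
gb\le d_0d_0\cv gb\le d(gb)\cv gb=db\cv b\le c.
\]
Therefore $[gp_{xy}]\in\vth(a)$.
\end{proof}

\begin{theorem}[Rectangle Theorem]\label{T:rect}
The map $\vth$ is a Boolean isomorphism from $A_{xy}$ onto $\RO(X_{xy})$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{L:theta} throughout. The map is monotone. If $\vth(c)\seq\cl\vth(a)$, then $\vth(c\wedge-a)$ is an open subset of $\cl\vth(a)$ disjoint from $\vth(a)$. It is therefore empty, and $c\le a$. This shows that $\vth$ is an order embedding. Since the sets $\vth(c)$ form a base, it also shows that $\vth(a)$ is regular open.

Given a regular open set $O$, let $a=\sum\{c:\vth(c)\seq O\}$. Then $O\seq\vth(a)$. If $\vth(d)$ is disjoint from $O$, then $d$ is disjoint from every summand of $a$, so $\vth(d)$ is disjoint from $\vth(a)$. Hence $\vth(a)\seq\inte\cl O=O$.
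\end{proof}

\begin{theorem}[Relative Product Theorem]\label{T:prod}
Let $a\in A_{xy}$, $b\in A_{yz}$, and $c\in A_{xz}$. Then $ab$ meets $c$ if and only if $\vth(a)\circ\vth(b)$ meets $\vth(c)$.
\end{theorem}

\begin{proof}
Suppose $ab$ meets $c$. The sets $\vth(b')$ with $\vth(b')\Subset\vth(b)$ cover $\vth(b)$, so the corresponding elements $b'$ sum to $b$. Fix one with $ab'\wedge c\ne0$, and take $r=[q]\in\vth(ab'\wedge c)$. By Lemma~\ref{L:cycle}, it suffices to show that $r\in\cl(\vth(a)\vth(b'))$ in $\mc G_{\{x,y,z\}}$.

Let $O$ be a closed neighborhood in $\Gamma_{xyz}$. Its trace includes $UV$ for some $U\in\N_{xy}$ and $V\in\N_{xz}$. Choose $c_1\in q$ with $c_1\le ab'$ and $c_1c_1\cv\seq V$. By the cycle laws and Lemma~\ref{L:shrink}, there is a non-zero $a_1\le a\wedge c_1(b')\cv$ with $a_1a_1\cv\seq U$. Then $b_1=b'\wedge a_1\cv c_1$ is non-zero, and
\[
a_1b_1c_1\cv\le a_1a_1\cv c_1c_1\cv\seq UV.
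\]
Take any $[q_1]\in\vth(a_1)$ and $[q_2]\in\vth(b_1)$. The base $q_1q_2q\cv$ has a member included in $UV$, so $[q_1][q_2]\in Or$, by \eqref{E:bracket}. As $O$ was arbitrary, $r$ lies in the required closure.

Conversely, suppose that $r\in\vth(c)$ lies in $\cl(a_0b_0)$, where $a_0\Subset\vth(a)$ and $b_0\Subset\vth(b)$. Choose neighborhoods $U$ in $\Gamma_{xy}$ and $V$ in $\Gamma_{xz}$ with
\[
UUa_0\seq\vth(a),\qquad VVr\seq\vth(c).
\]
Let $O$ be the open neighborhood in $\Gamma_{xyz}$ that Lemma~\ref{L:factor} provides for $U\mo,V$. Choose $s\in a_0$ and $t\in b_0$ with $str\mo\in O$, and represent $s,t,r$ by Cauchy bases. By Lemma~\ref{L:theta} and \eqref{E:bracket}, these bases have members $a_1,b_1,c_1$ such that
\[
\vth(a_1)\seq Us,\qquad b_1\le b,\qquad\vth(c_1)\seq Vr,
\]
and such that $a_1b_1c_1\cv$ is included in the trace of $O$. This product is non-zero, so it contains an element $g\mo h$, with $g$ in the trace of $U$ and $h$ in the trace of $V$. By the cycle laws, $ga_1b_1$ meets $hc_1$. But $ga_1\le a$ and $hc_1\le c$, by Theorem~\ref{T:rect} and the choice of $U$ and $V$. Hence $ab$ meets $c$.
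\end{proof}

We can now drop the standing assumptions and state the main result.

\begin{theorem}[Representation Theorem]\label{T:main}
Let $\f B$ be a measurable relation algebra.
\begin{enumerate}
\item[(i)] $\f B$ is essentially isomorphic to a topological coset relation algebra if and only if it is fine and every non-zero rectangle of its completion has a Cauchy base.
\item[(ii)] Suppose $\f B$ has countable character, as it does when it is atomic or has a countable dense subset. Then $\f B$ is essentially isomorphic to a topological coset relation algebra if and only if it is fine.
\item[(iii)] In general, $\f B$ is fine if and only if some elementary extension of $\f B$ is essentially isomorphic to a topological coset relation algebra.
\end{enumerate}
In particular, every fine measurable relation algebra can be embedded into a topological coset relation algebra so that its measurable atoms remain atoms.
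\end{theorem}

\begin{proof}
(i) The conditions are necessary, by Theorem~\ref{T:construct}. If they hold, apply the preceding results to the completion $\f A$. As Boolean algebras, $\f A$ is the direct product of the $A_{xy}$, and $\RO(X)$ is the direct product of the $\RO(X_{xy})$. Theorem~\ref{T:rect} therefore gives a Boolean isomorphism $\vth\colon\f A\to\f T[\mc F]$. It preserves converse and the identity. For $a\in A_{xy}$ and $b\in A_{yz}$, the elements $\vth(ab)$ and $\vth(a);\vth(b)$ meet the same elements, by Theorem~\ref{T:prod}, so they are equal. Products of elements of $A_{xy}$ and $A_{wz}$ with $y\ne w$ are zero on both sides. By complete distributivity, $\vth$ preserves all relative products.

(ii) For $(x,y)\in\mc E$, choose non-zero elements $c_n\le x;1;y$ such that the sets $c_nc_n\cv$ form a base of $\N_{xy}$, and the sets $c_n\cv c_n$ form a base of $\N_{yx}$. Lemma~\ref{L:shrink} gives a decreasing sequence of non-zero elements $b_n\le x;1;y$ with $b_nb_n\cv\le c_nc_n\cv$ and $b_n\cv b_n\le c_n\cv c_n$. This is a Cauchy base, so (i) applies.

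(iii) Fineness is a first-order property, so the condition is sufficient for $\f B$ to be fine. Measurability is also first-order, since it says that measurable atoms are dense below $\ident$, and an atom $x\le\ident$ is measurable when non-zero functional elements are dense below $x;1;x$.

Suppose $\f B$ is fine. Form an elementary chain $\f B=\f B_0\preceq\f B_1\preceq\cdots$ in which $\f B_{n+1}$ realizes all types over $B_n$. The union $\f B'$ is an elementary extension of $\f B$, hence fine and measurable. Let $x,y$ be measurable atoms of $\f B'$ with $x;1;y\ne0$. They lie in some $B_m$. Put $b_m=x;1;y$. Given a non-zero $b_n\le b_m$ in $B_n$, consider the conditions
\[
0\ne b\le b_n,\qquad bb\cv\le cc\cv,\qquad b\cv b\le c\cv c,
\]
where $c$ ranges over the non-zero elements of $B_n$ below $x;1;y$. They are finitely satisfiable in $\f B_n$, by Lemma~\ref{L:shrink}, so some $b_{n+1}\in B_{n+1}$ satisfies all of them. The elements $b_n$ form a Cauchy base in $\f B'$. Now apply (i) to $\f B'$.
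\end{proof}

If $\f B$ is atomic, then every $\N_{xy}$ has a least member, by Lemma~\ref{L:atom}. The remarks at the end of Section~\ref{S:frames} show that $\f T[\mc F]$ is then a coset relation algebra. Thus part (ii) contains the Representation Theorem of \cite{ga}.

\section{An algebra without Cauchy bases}

\begin{theorem}\label{T:nobase}
There is a complete, fine, measurable relation algebra with two measurable atoms that is not isomorphic to a topological coset relation algebra.
\end{theorem}

\begin{proof}
Let $Z$ be the space of injections from $\omega$ to $\omega_1$. Its basic clopen sets $Z_p$ consist of the extensions of a finite partial injection $p$. The groups $G_0=\Sym(\omega_1)$ and $G_1=\Sym(\omega)$ act on $Z$ by composition, on the left and on the right respectively. Any two finite partial injections can be extended to have the same domain, or to have the same range. Hence each group can move any non-empty open set so that it meets any other.

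Let $X$ be the topological sum of the discrete spaces $G_0$ and $G_1$, the space $Z$, and a formally inverted copy $Z\mo$. If one factor is a set of group elements, let $\circ$ be the pointwise product, whenever that is defined. For open $a,b\seq Z$, put
\[
a\circ b\mo=\{g\in G_0:a\cap gb\ne\varnothing\},\qquad
a\mo\circ b=\{k\in G_1:ak\cap b\ne\varnothing\}.
\]
Products that do not fit are empty, and $\circ$ is extended by taking unions. Conditions (i) and (ii) of Lemma~\ref{L:ro} are immediate, as is the law $g(a\circ b)=(ga)\circ b$ for group elements $g$. These imply condition (iii) when one of its four sets consists of group elements.

In the remaining case, up to symmetry, $a,b,c,d\seq Z$ and some $g$ belongs to both $a\circ b\mo$ and $c\circ d\mo$. Choose $k\in G_1$ so that $(a\cap gb)k$ meets $c\cap gd$. Then $k$ belongs to both $a\mo\circ c$ and $b\mo\circ d$. Thus $\RO(X)$ is a relation algebra. It is measurable, with groups $G_0$ and $G_1$.

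The sets $Z_p;Z_p\cv$ and $Z_p\cv;Z_p$ are the pointwise stabilizers of the range and of the domain of $p$. Hence $Z_p;Z_p\cv;Z_p=Z_p$, and the algebra is fine. Moreover, $\N_{10}$ has a countable base and $\N_{01}$ does not. So $\Gamma_{10}$ is first countable and $\Gamma_{01}$ is not. A Cauchy base below $Z$ would make these groups isomorphic, by Theorem~\ref{T:frame}. There is therefore no such base, and Theorem~\ref{T:construct} completes the proof.
\end{proof}

\section{Non-embeddability theorems}

The last two examples come from a single construction. It starts from the finite non-representable algebra of \cite[Section 5]{ag}, which we present in a form convenient for calculation.

Let $I=\{0,1,2,3,4\}$ be a single equivalence class. For a cell $\sigma$, let $F_\sigma$ be the additive group of functions $I\setminus\sigma\to\mathbb Z_2$, modulo the constant functions. Let $l_v\in F_\sigma$ be the class of the characteristic function of $\{v\}$, with $l_v=0$ if $v\in\sigma$. In $F_{\{x\}}$, the four non-zero $l_v$ sum to zero and any three of them are independent. Take $G_x=F_{\{x\}}$, and let $\{0,l_y\}$ be the least member of $\N_{xy}$. Then $\Gamma_{x\sigma}=F_\sigma$. Take identity maps for the $\vph_{xy}$. Let $C_{xyz}$ be the non-zero element of $F_{\{x,y,z\}}\cong\mathbb Z_2$ if $\{x,y,z\}=\{0,1,2\}$, and zero otherwise.

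Condition (F5) holds for four distinct indices because $F_\sigma$ is then trivial. It holds for repeated indices because the shifts are symmetric and of order at most two. The other frame conditions are clear. Let $\f C$ be the resulting finite algebra. The product of an atom from $y$ to $v$ and an atom from $v$ to $w$ is a coset of $\{0,l_v\}$ in $F_{\{y,w\}}$.

\begin{lm}[\cite{ag}]\label{L:noscaf}
$\f C$ has no scaffold. That is, there are no atoms $b_{xy}$ from $x$ to $y$ such that $b_{yx}=b_{xy}\cv$ and $b_{xz}\le b_{xy}b_{yz}$ for all distinct $x,y,z$.
\end{lm}

\begin{proof}
Write $b_{xy}=(x,s_{xy},y)$, so that $s_{xy}=s_{yx}$. If $\{v,w\}$ is the complement of $\{x,y,z\}$, the condition on this triangle says that the values at $v$ and $w$ of $s_{xy},s_{yz},s_{xz}$ sum to $C_{xyz}$. Add the ten equations. Each value occurs twice on the left, whereas the right sides sum to $1$.
\end{proof}

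Put $F=F_{\{0\}}$, and let $p_x$ be the atom $(0,0,x)$ of $\f C$. Note that $l_xp_x=p_x$. Let $\Lambda$ be a finite group with elements $t_{i,n}$ of square $e$, for $1\le i\le4$ and $n\in\omega$, such that
\begin{enumerate}
\item[(R)] for every enumeration $x,y,z,w$ of $\{1,2,3,4\}$, the equation $t_{x,n}t_{w,n}=t_{y,n}t_{z,n}$ holds for infinitely many $n$.
\end{enumerate}
Let $\Delta$ be the group of finitely supported sequences in $\Lambda\times F$. Let $\rho\colon\Delta\to F$ add up the second coordinates. Write $v_{i,n}$ for the sequence whose only non-trivial term is $(t_{i,n},l_i)$, in position $n$. Let $S_i^m$ be the subgroup generated by the $v_{i,n}$ with $n\ge m$. Put $S_i=S_i^0$ and $S_0^m=\{e\}$. Every element of $\Delta$ centralizes all $S_i^m$ once $m$ is large enough.

For $x,y\in I$, define
\[
Y_{xy}=\{(\gamma,b):\gamma\in\Delta,\text{ and $b$ is an atom of $\f C$ below }p_x\cv\rho(\gamma)p_y\}.
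\]
Give $Y_{xx}$ the discrete topology. For $x\ne y$, take the subsets $S_x^m\gamma S_y^m\times\{b\}$ of $Y_{xy}$ as basic clopen sets. Let $Y$ be the topological sum of these spaces. Put $(\gamma,b)\mo=(\gamma\mo,b\cv)$, and let $E$ consist of the pairs $(e,b)$ with $b\le\ident$. For open $a\seq Y_{xy}$ and $b\seq Y_{yz}$, put
\[
a\circ b=\{(\alpha\beta,r)\in Y_{xz}:(\alpha,a_0)\in a,\ (\beta,b_0)\in b,\text{ and }r\le a_0b_0\},
\]
and extend $\circ$ by taking unions, as before.

\begin{lm}\label{L:D}
With these operations, $\f D=\RO(Y)$ is a measurable relation algebra with five measurable atoms.
\end{lm}

\begin{proof}
We first check that $a\circ b$ is open. We may assume $x\ne z$. Let $s\in S_x^m$ and $s'\in S_z^m$, with $m$ large. Write $s\alpha\beta s'$ as $(s\alpha)(\beta s')$ if $x\ne y\ne z$, as $\alpha(s\beta s')$ if $x=y$, and as $(s\alpha s')\beta$ if $y=z$. In each case $(s\alpha\beta s',r)\in a\circ b$.

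Conditions (i) and (ii) of Lemma~\ref{L:ro} follow from the laws of $\Delta$ and $\f C$. For (iii), let $c\seq Y_{xw}$ and $d\seq Y_{wz}$ be open. Suppose that points $(\alpha,a_0)$, $(\beta,b_0)$, $(\gamma,c_0)$, $(\delta,d_0)$ of $a,b,c,d$ produce a common point of $a\circ b$ and $c\circ d$. Put $\varepsilon=\alpha\mo\gamma=\beta\delta\mo$, and consider the following elements of $\f C$:
\[
K_x=a_0\cv c_0,\qquad K_z=b_0d_0\cv,\qquad K=p_y\cv\rho(\varepsilon)p_w.
\]
They meet in pairs, by \eqref{E:quad}. Indeed, $K_x$ meets $K_z$ because $a_0b_0$ meets $c_0d_0$. Also, $K_x$ meets $K$ because $p_x$ lies below both $\rho(\alpha)p_ya_0\cv$ and $\rho(\gamma)p_wc_0\cv$. The argument for $K_z$ and $K$ is the same. Take an atom $f\le K_x\wedge K_z$, below $K$ if possible. If $f\le K$, then $(\varepsilon,f)$ is the required point of $a\mo\circ c$ and $b\circ d\mo$.

Otherwise we have cosets of $\{0,l_x\}$, $\{0,l_z\}$, and $\{0,l_0\}$ that meet in pairs but have no common point. Then $l_x,l_z,l_0$ are distinct and non-zero in $F_{\{y,w\}}$, and they sum to zero. This forces $\{x,y,z,w\}=\{1,2,3,4\}$. By (R), there are arbitrarily large $n$ with
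\[
v_{x,n}v_{w,n}=v_{y,n}v_{z,n}.
\]
Call this element $g$. For large $n$, we have $(g\gamma,c_0)\in c$ and $(g\beta,b_0)\in b$, and
\[
\alpha\mo(g\gamma)=g\varepsilon=(g\beta)\delta\mo.
\]
The image of $\rho(g)=l_x+l_w$ in the two-element group $F_{\{0,y,w\}}$ is non-zero. So $p_y\cv\rho(g\varepsilon)p_w$ is the complement of $K$ in its rectangle, and it lies above $f$. Thus $(g\varepsilon,f)$ belongs to $Y_{yw}$ and is the required point.

Finally, the squares of the five subidentity atoms are the discrete spaces $Y_{xx}$, and their singletons are functional.
\end{proof}

Identify $Y_{00}$ and each $Y_{0i}$ with $\Delta$ by means of the first coordinate. For $1\le i\le 4$, we use $S_i$ to denote that subgroup as a subset of $Y_{00}$, and we put $s_i=S_i\times\{p_i\}\seq Y_{0i}$. Then $s_is_i\cv=S_i$ in $\f D$.

For $c$ in $\f C$, let $\tilde c$ be the clopen set of points of $Y$ whose second coordinate is below $c$. The map $c\mapsto\tilde c$ preserves the Boolean operations and converse, and $\tilde c\,\tilde d\le\widetilde{cd}$. The next lemma shows that the absence of a scaffold in $\f C$ forces relations among small group elements in every fine extension of $\f D$.

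\begin{lm}[Relation Lemma]\label{L:relation}
Suppose $\f D$ is a subalgebra of a complete, fine, measurable algebra $\f A$. Then $\f A$ has measurable atoms $u,u_1,\dots,u_4$ such that $us_iu_i\ne0$ for each $i$, and
\[
V_1V_2\cap V_3V_4\ne\{u\}\qquad\text{for all }V_i\in\N_{uu_i}.
\]
\end{lm}

\begin{proof}
Take a measurable atom $u$ of $\f A$ below the identity of $Y_{00}$. Then $u\le s_is_i\cv$, so there are measurable atoms $u_i$ with $us_iu_i\ne0$. Suppose that $V_1V_2\cap V_3V_4=\{u\}$. By Lemma~\ref{L:shrink} and Theorem~\ref{T:top}, there are non-zero $a_i\le us_iu_i$ such that the sets $U_i=a_ia_i\cv$ satisfy $U_iU_i\seq V_i$.

In an atomic relation algebra extending $\f A$, we choose atoms $e_{xy}$, always with $e_{yx}=e_{xy}\cv$. First take $e_{0i}\le a_i$, for $1\le i\le4$, with a common domain. Then take, in turn,
\begin{align*}
e_{1j}&\le e_{10}e_{0j}&&(j=2,3,4),\\
e_{j4}&\le e_{j0}e_{04}\wedge e_{j1}e_{14}&&(j=2,3),\\
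e_{32}&\le e_{31}e_{12}\wedge e_{34}e_{42}.
\end{align*}
The Boolean products are non-zero by \eqref{E:quad}, because $e_{01}\le e_{0j}e_{j1}\wedge e_{04}e_{41}$ and $e_{14}\le e_{13}e_{34}\wedge e_{12}e_{24}$. Let $b_{xy}$ be the atom of $\f C$ with $e_{xy}\le\tilde b_{xy}$. Then $b_{0i}=p_i$, and the scaffold condition holds on the nine triangles other than $\{0,2,3\}$. We show that it holds on that triangle too.

The element
\[
f=\tilde b_{32}\wedge a_3\cv U_1a_2\wedge a_3\cv U_4a_2
\]
of $\f A$ is non-zero, since it lies above $e_{32}$. Choose $g\in G_u$ below $a_3fa_2\cv$. Then
\[
g=g_3g_1g_2=h_3h_4h_2\qquad\text{with }g_i,h_i\in U_i.
\]
It follows that $g_1(g_2h_2\mo)=(g_3\mo h_3)h_4$. This element lies in $V_1V_2\cap V_3V_4$, so it is the identity, and $g=g_3h_2\in U_3U_2$. Thus $a_3fa_2\cv$ meets $a_3a_3\cv a_2a_2\cv$. Consequently $p_3b_{32}p_2\cv$ meets $p_3p_3\cv p_2p_2\cv$ in $\f C$. The cycle laws and Lemma~\ref{L:atom} give
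\[
b_{32}\le p_3\cv p_3p_3\cv p_2p_2\cv p_2=p_3\cv p_2.
\]
So the $b_{xy}$ form a scaffold, contrary to Lemma~\ref{L:noscaf}.
\end{proof}

\begin{theorem}[First Non-embeddability Theorem]\label{T:notcoset}
There is a topological coset relation algebra with five measurable atoms that cannot be embedded into any coset relation algebra.
\end{theorem}

\begin{proof}
Take $\Lambda$ to be trivial. Then $\Delta$ is abelian, and every basic clopen set $a$ satisfies $aa\cv a=a$, by Lemma~\ref{L:atom} for $\f C$. Hence $\f D$ is fine and has a countable dense subset. By Theorem~\ref{T:main}(ii), it is isomorphic to a topological coset relation algebra.

Using the basis $l_1,l_2,l_3$ of $F$, write the elements of $\Delta$ additively as triples of finitely supported sequences in $\mathbb Z_2$. Then $S_1,S_2,S_3$ are the three axes, and $S_4$ is the diagonal. Put
\[
M=(S_1+S_3)\cap(S_2+S_4)=\{(\xi,0,\xi):\xi\text{ arbitrary}\}.
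\]
For a sequence $\eta\ne0$, let $n_\eta$ be its first non-zero position. The sets
\[
a_j=\{(\xi,\eta,0):\eta\ne0\text{ and }\xi(n_\eta)=j\}\qquad(j=0,1)
\]
are clopen in $Y_{01}$, and their union is the relative product $(S_2\setminus\{0\})s_1$. We claim that, in $\f D$,
\begin{equation}\label{E:zero}
S_3a_j\wedge Ma_j\wedge S_4s_1=0.
\end{equation}
A point of $S_4s_1$ has the form $(\xi,\eta,\eta)$. It belongs to $S_3\circ a_j$ only if $(\xi,\eta,0)\in a_j$, and to $M\circ a_j$ only if $(\xi+\eta,\eta,0)\in a_j$. These conditions are incompatible, since $\eta(n_\eta)=1$. This proves \eqref{E:zero}.

Suppose $\f D$ is a subalgebra of a complete, atomic, measurable algebra $\f A$. Take $u,u_i$ as in Lemma~\ref{L:relation}. By Lemma~\ref{L:atom}, $\N_{uu_i}$ has a least member $H_i$, and $H_i\le s_is_i\cv=S_i$. There are $k_i\in H_i$ with $k_1k_2=k_3k_4\ne u$. Here $k_2\ne u$, because $S_1\wedge S_3S_4\le\ident$. The element $k=k_3\mo k_1=k_4k_2\mo$ lies below $M$.

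Choose an atom $\alpha\le us_1u_1$. The atom $\beta=k_2\alpha$ lies below $a_j$ for some $j$. Lemma~\ref{L:atom} gives $k_1\beta=\beta$, so
\[
k_3\mo\beta=k\beta=k_4\alpha.
\]
This non-zero element lies below all three terms of \eqref{E:zero}, a contradiction.
\end{proof}

\begin{theorem}[Second Non-embeddability Theorem]\label{T:nottop}
There is a measurable relation algebra with five measurable atoms that cannot be embedded into any topological coset relation algebra.
\end{theorem}

\begin{proof}
Take $\Lambda=\Sym(3)$. Assign to each $n$ an enumeration of $\{1,2,3,4\}$, using every enumeration infinitely often. Choose transpositions $t_{1,n},t_{2,n},t_{3,n}$ with $t_{1,n}\ne t_{2,n}$, and solve the corresponding equation in (R) for $t_{4,n}$. The solution is an odd permutation of three points, hence a transposition. So (R) holds, and $\f D$ is measurable.

The elements $v_{1,n}$ and $v_{2,n}$ do not commute. The component in position $n$ of an element of $S_1S_2\cap S_2S_1$ is therefore $e$, $v_{1,n}$, or $v_{2,n}$. Neither $l_1$ nor $l_2$ lies in the span of $l_3$ and $l_4$. Hence
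\begin{equation}\label{E:free}
S_1S_2\wedge S_2S_1\wedge S_3S_4\le\ident.
\end{equation}

Suppose $\f D$ is a subalgebra of a topological coset relation algebra. By Theorem~\ref{T:construct}, Lemma~\ref{L:relation} applies. Each set $T_i=uS_iu$ includes $(us_iu_i)(us_iu_i)\cv$, and so belongs to $\N_{uu_i}$. By Theorem~\ref{T:top}, there are $V_1\in\N_{uu_1}$ and $V_2\in\N_{uu_2}$ with
\[
V_1V_2\seq T_1T_2\cap T_2T_1.
\]
Then $V_1V_2\cap T_3T_4=\{u\}$, by \eqref{E:free}. This contradicts Lemma~\ref{L:relation}.
\end{proof}

Let $\mathsf{CRA}$, $\mathsf{TCRA}$, and $\mathsf{MRA}$ be the classes of algebras embeddable into coset, topological coset, and measurable relation algebras, respectively. Theorems \ref{T:construct}, \ref{T:main}, \ref{T:notcoset}, and \ref{T:nottop} combine to give the following conclusion.

\begin{cor}
$\mathsf{TCRA}$ is the class of algebras embeddable into fine measurable relation algebras, and
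\[
\mathsf{CRA}\subsetneq\mathsf{TCRA}\subsetneq\mathsf{MRA}.
\]
\end{cor}

\end{document}
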